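\documentclass[a4paper,english]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{claim}{Claim}

\title{Recognizing multithreshold graphs with at least three thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{$k$-threshold graph}, the vertices carry real ranks, and two vertices are adjacent when the sum of their ranks reaches an odd number of $k$ real thresholds. The least such $k$ is the \emph{threshold number} of the graph. Jamison and Sprague introduced these classes, and they can be recognized in linear time for $k\leq 2$. We settle all the remaining cases: for every fixed $k\geq 3$, recognizing $k$-threshold graphs is NP-complete. This holds for split graphs when $k$ is odd and for bipartite graphs when $k\geq4$. We also show that it is NP-hard to decide whether a graph and its complement have the same threshold number.
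\end{abstract}

\section{Introduction}

A \emph{threshold graph} is a graph whose vertices can be given real numbers so that two vertices are adjacent exactly when their numbers add up to at least a fixed value. These graphs go back to Chv\'atal and Hammer~\cite{C}. They are characterized by three forbidden induced subgraphs and can be recognized in linear time (see~\cite{MP}).

Jamison and Sprague~\cite{JS} extended this class to a hierarchy containing all graphs. Given \emph{thresholds} $\theta_1<\dots<\theta_k$ and a real \emph{rank} $r_v$ for every vertex $v$ of a graph $G$, define the \emph{band} of a pair of distinct vertices to be
\[
\beta(u,v)=\left|\{i:\theta_i\leq r_u+r_v\}\right|.
\]
The ranks and thresholds form a \emph{representation} of $G$ if the edges of $G$ are exactly the pairs of odd band. We then call $G$ a \emph{$k$-threshold graph}, and the least possible $k$ is the \emph{threshold number} $\Theta(G)$. Since large unused thresholds may be added, $G$ is a $k$-threshold graph if and only if $\Theta(G)\leq k$. Taking the complement changes the threshold number very little.

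\begin{prop}[Jamison and Sprague~\cite{JS}]\label{complement}
If $\Theta(G)\neq\Theta(G^c)$, then these two numbers are $2j$ and $2j+1$, in some order, for an integer $j$.
\end{prop}

Much of the work on this hierarchy aims at finding threshold numbers, and this has proved delicate even for very simple graphs. Chen and Hao~\cite{CH} treated complete multipartite graphs with large parts. Building on an idea of Puleo~\cite{P}, Kittipassorn and Sumalroj~\cite{KS} determined the threshold numbers of $nK_3$, $nK_4$ and their complements; for example, $\Theta(3K_3)=5$. Further families were treated by Wang~\cite{W} and by Monti and Sinaimeri~\cite{MS}. Each of these results needs its own argument, which raises the question of whether there is a general method.

\begin{prob}\label{prob}
For which $k$ can $k$-threshold graphs be recognized in polynomial time?
\end{prob}

Jamison and Sprague~\cite{JS} asked this for $k=2$. Xiao and Nagamochi~\cite{XN} found a polynomial algorithm for that case, and the running time was later made optimal.

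\begin{thm}[Kobayashi, Okamoto, Otachi and Uno~\cite{KOOU}]\label{two}
The $2$-threshold graphs can be recognized in linear time.
\end{thm}

The structure of $2$-threshold graphs is described further in~\cite{JS2,ZT}. To our knowledge, Problem~\ref{prob} was open for every $k\geq3$, and it was not known whether computing $\Theta(G)$ is NP-hard.

The closest hardness result concerns \emph{pairwise compatibility graphs} (PCGs), in which rank sums are replaced by distances between the leaves of a weighted tree. Dupr\'e la Tour, Lafond and Ndiaye~\cite{DLN} proved that recognizing PCGs and their multi-interval generalizations is NP-complete. There the tree may be chosen freely. Restricting it to be a star, and allowing $\ell$ intervals, gives the \emph{star-$\ell$-PCGs}, which are exactly the $2\ell$-threshold graphs~\cite{MS}. By Theorem~\ref{two}, this restriction makes the problem easy when $\ell=1$.

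Our main result solves Problem~\ref{prob}. Unless $\mathrm{P}=\mathrm{NP}$, the answer is $k\leq2$.

\begin{thm}\label{main}
For every fixed $k\geq3$, it is NP-complete to decide whether a graph is a $k$-threshold graph. This remains true
\begin{enumerate}[(i)]
\item for split graphs, if $k$ is odd;
\item for bipartite graphs, if $k\geq4$.
\end{enumerate}
\end{thm}

In particular, recognizing star-$\ell$-PCGs is NP-complete for every $\ell\geq2$. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, no class with $k\geq 3$ is characterized by obstructions that can be checked in polynomial time. Our second result shows that it is NP-hard to approximate $\Theta(G)$ within a factor smaller than $3/2$, and also to tell whether $\Theta(G)=\Theta(G^c)$.

\begin{thm}\label{gap}
It is NP-hard to distinguish
\begin{enumerate}[(i)]
\item bipartite graphs with $\Theta(G)=4$ from bipartite graphs with $\Theta(G)=6$;
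\item graphs with $\Theta(G)=\Theta(G^c)=5$ from graphs with $\Theta(G)=6$ and $\Theta(G^c)=7$.
\end{enumerate}
\end{thm}

The proofs have two steps. We first encode a Boolean formula by points and unit intervals on several parallel lines. A clause becomes an interval that must fit into one of at most three gaps between points. If the gaps of two opposite literals are both long enough, a cycle of strict inequalities closes. We then show that three thresholds can simulate such a system, and add a rigid frame which forces the thresholds to play their intended roles.

Three of the ingredients have precedents. Choosing inequalities without closing a cycle is the source of hardness in Papadimitriou's polygraphs~\cite{Pa}. Fitting unit intervals into gaps is used by Klav\'ik et al.~\cite{Kl}. Our frame relies on counting alternations as the length of a path in the Hamming metric, a familiar device for consecutive-ones problems (see~\cite{Kou}).

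Section~\ref{sec-layered} carries out the first step. Section~\ref{sec-graphs} carries out the second and proves Theorems~\ref{main} and~\ref{gap}. Some open problems are collected in Section~\ref{sec-conclusion}.

\section{Placements of layered systems}\label{sec-layered}

A \emph{layered system} $S$ is a bipartite graph with sides $X_1\cup\dots\cup X_6$ and $Y_0\cup\dots\cup Y_6$, where these thirteen sets are disjoint and all neighbors of a vertex of $Y_h$ lie in $X_h\cup X_{h+1}$. Here $X_0=X_7=\emptyset$. We call the vertices of $X_h$ \emph{points} and those of $Y_h$ \emph{probes} of \emph{level} $h$. A \emph{placement} of $S$ gives a real number $p_v$ to every vertex so that, for all $h$ and all $y\in Y_h$,
\begin{align}
xy\in E(S)&\iff p_y\leq p_x<p_y+1 &&\text{for } x\in X_h,\label{P1}\\
xy\in E(S)&\iff p_y\leq p_x &&\text{for } x\in X_{h+1}.\label{P2}
\end{align}

The goal of this section is to construct from a formula $\Phi$, in polynomial time, a layered system $S(\Phi)$ that has a placement if and only if $\Phi$ is satisfiable. Lemmas~\ref{separate} and~\ref{independent} show that the construction is well defined. Lemmas~\ref{complete} and~\ref{sound} prove the two implications.

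Let $\Phi$ have variables $\xi_1,\dots,\xi_n$ and clauses $C_0,\dots,C_{m-1}$. We assume that every clause has at most three literals, on distinct variables, that these are all positive or all negative, and that the positive clauses come first. Satisfiability is NP-hard for such formulas. Indeed, in an instance of 3-SAT one may replace all occurrences of $\neg\xi$ by a new variable $\xi'$ and add the clause $\neg\xi\vee\neg\xi'$, for every variable $\xi$.

We first draw two trees for each variable. A \emph{site} is a pair $(z,h)\in\mathbb Z^2$, with \emph{column} $z$ and \emph{level} $h$. A \emph{triangle} is a set
\[
\Delta(z,h)=\{(z,h),(z+1,h),(z,h+1)\}.
\]
Two distinct sites lie in at most one common triangle. The trees $A_i$ and $B_i$ of the variable $\xi_i$ have sites as vertices, and each of their edges lies in a triangle. The tree $A_i$ contains the path $(0,1),(1,1),\dots,(10m-1,1)$, and $B_i$ contains the path $(0,6),(1,6),\dots,(10m-1,6)$. We call these paths \emph{rails}.

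Whenever $\xi_i$ occurs in the $j$th literal of $C_c$, we put $o=10c$ and $z=o+2j$, call $z$ the \emph{column of the literal}, and add one \emph{branch} to each of the two trees. For a positive literal, the branches are the paths
\begin{align*}
A_i:&\quad (z,4),(z,3),(z,2),(z,1),\\
B_i:&\quad (z+1,4),(z+2,3),(z+3,3),\dots,(o+9,3),(o+9,4),(o+9,5),(o+9,6).
\end{align*}
For a negative literal, they are
\begin{align*}
A_i:&\quad (z+1,4),(z+2,3),(z+2,2),(z+2,1),\\
B_i:&\quad (z,4),(z,3),(z-1,3),\dots,(o,3),(o,4),(o,5),(o,6).
\end{align*}
The sites $(z,4)$ and $(z+1,4)$ are the \emph{terminals} of the literal. The branches for $C_c$ stay in the columns $10c,\dots,10c+9$, so $A_i$ and $B_i$ are indeed trees. Trees of different variables may overlap.

In $B_i$, we direct the rail from left to right, the positive branches toward the rail, and the negative branches away from it. In $A_i$, we reverse all three rules (see Figure~\ref{fig}). As the positive clauses come first, $B_i$ has a directed path from each of its positive terminals to each of its negative terminals. Likewise, $A_i$ has a directed path from each of its negative terminals to each of its positive terminals.

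\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.55,>=stealth]
\foreach \h in {1,...,6}{
 \node at (-1,\h) {\small $\h$};
 \foreach \z in {0,...,19}{\fill[gray] (\z,\h) circle (1.2pt);}}
\draw[line width=4pt,gray!35] (1,5)--(8,5) (11,5)--(18,5);
\draw[thick,->] (0,6)--(19,6) node[right] {$B_i$};
\draw[thick,->] (19,1) node[right] {$A_i$}--(0,1);
\draw[thick,->] (4,1)--(4,3.85);
\draw[thick,->] (5,4)--(6,3)--(9,3)--(9,6);
\draw[thick,->] (10,6)--(10,3)--(14,3)--(14,3.85);
\draw[thick,->] (15,4)--(16,3)--(16,1);
\draw[thick,dotted] (4,4)--(5,4) (14,4)--(15,4);
\foreach \z in {4,5,14,15}{\fill (\z,4) circle (3.5pt);}
\node at (4.5,0.1) {$\xi_i\in C_0$};
\node at (14.5,0.1) {$\neg\xi_i\in C_1$};
\end{tikzpicture}
\caption{The trees of a variable with one positive and one negative occurrence. The dotted segments join terminals. The gray segments on level $5$ will contain no points in their interiors.}\label{fig}
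\end{figure}

\begin{lem}\label{separate}
The trees $A_i$ and $B_i$ are disjoint, and a triangle containing an arc of one of them contains no site of the other.
\end{lem}

\begin{proof}
Suppose that a triangle contains a site of $A_i$ and a site of $B_i$, possibly the same one. Their levels differ by at most $1$, and so do their columns. Since $A_i$ lies on levels $1$ to $4$ and $B_i$ on levels $3$ to $6$, neither site is on a rail. A branch of $A_i$ for $C_c$ lies in the columns $10c+2,\dots,10c+8$, so the two sites belong to the branches of a single literal. Let $z$ be its column.

One of these branches lies in columns at most $z$. The other lies in columns at least $z+2$, except for its terminal $(z+1,4)$. The only sites of column $z$ sharing a triangle with this terminal are $(z,4)$ and $(z,5)$, and $(z,5)$ belongs to neither tree. Thus the triangle is $\Delta(z,4)$, and it contains just the two terminals, one from each tree.
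\end{proof}

Put $\eta=1/(2n+2)$ and $\varepsilon=\eta/8$. We now list the vertices of $S(\Phi)$. Each of them, apart from the clause probes, has a \emph{nominal position} $\nu$.
\begin{enumerate}[(a)]
\item For each $i$ and each site $(z,h)$ of $A_i\cup B_i$, there is a \emph{tree point} of level $h$ with $\nu=z+i\eta$.
\item For each $i$ and each arc of $A_i\cup B_i$, there is a \emph{tree probe}. If the arc lies in $\Delta(z,h)$, then the probe has level $h$ and $\nu=z+i\eta$.
\item On each level $1,\dots,6$, there is a \emph{ruler point} at every multiple of $\frac12$ in $[0,10m]$, with two exceptions. On level $4$, we omit $z+\frac12$ and $z+1$ whenever $z$ is the column of a literal. On level $5$, we omit the positions in the open intervals $(10c+1,10c+8)$.
\item On each level $0,\dots,6$, there is a \emph{ruler probe} at every odd multiple of $\eta/2$ in $[0,10m]$.
\item For each clause $C_c$, there is a \emph{clause probe} $y_c$ of level $4$.
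\end{enumerate}
The nominal positions of the points of one level are distinct multiples of $\eta$, and we order these points by $\nu$. The two tree points at the terminals of a literal are consecutive on level $4$. We call this pair the \emph{gap} of the literal. Any other two consecutive points of level $4$ have nominal distance at most $\frac12$. No point of level $5$ has its nominal position in an interval $(10c+1,10c+8)$.

Using a topological order of each directed tree, give every tree point an \emph{offset} in $(0,\varepsilon)$ so that the offsets strictly increase along arcs. The offset of a tree probe is the average of the offsets at the two ends of its arc. For a truth assignment $\tau$, define
\[
p^\tau_v=\begin{cases}
\nu_v&\text{if $v$ is a ruler point or a ruler probe},\\
\nu_v+\operatorname{offset}(v)&\text{if $v$ comes from $A_i$},\\
\nu_v+\operatorname{offset}(v)+\varepsilon&\text{if $v$ comes from $B_i$ and $\xi_i$ is true},\\
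\nu_v+\operatorname{offset}(v)-\varepsilon&\text{if $v$ comes from $B_i$ and $\xi_i$ is false}.
\end{cases}
\]
Then $|p^\tau_v-\nu_v|<\eta/4$. In particular, $p^\tau$ respects the order of the points on each level.

We define the edges at the tree probes and ruler probes by applying~\eqref{P1} and~\eqref{P2} to $p^\tau$. The clause probe $y_c$ has no neighbor in $X_4$, and it is adjacent to $x\in X_5$ exactly when $\nu_x\geq10c+8$.

\begin{lem}\label{independent}
The graph $S(\Phi)$ does not depend on $\tau$. The edges at the ruler probes are also given by applying~\eqref{P1} and~\eqref{P2} to $\nu$.
\end{lem}

\begin{proof}
The edges at a tree probe or ruler probe $y\in Y_h$ are determined by the signs of $p^\tau_x-p^\tau_y$ for $x\in X_h\cup X_{h+1}$ and of $p^\tau_x-p^\tau_y-1$ for $x\in X_h$. Replacing $p^\tau$ by $\nu$ changes such an expression by less than $\eta/2$ and turns it into a multiple of $\eta/2$. If that multiple is nonzero, then the sign is unchanged. This is always the case for a ruler probe.

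If the multiple is zero, then $\nu_x\equiv\nu_y\pmod 1$. Hence $x$ and $y$ come from trees of the same variable, and the site of $x$ lies in the triangle containing the arc of $y$. By Lemma~\ref{separate}, they come from the same tree. Thus $p^\tau_x-p^\tau_y$ does not depend on $\tau$.
\end{proof}

The system $S(\Phi)$ has $O(nm)$ vertices, and it can be constructed in polynomial time by using any assignment $\tau$.

\begin{lem}\label{complete}
If $\Phi$ is satisfiable, then $S(\Phi)$ has a placement.
\end{lem}

\begin{proof}
Let $\tau$ satisfy $\Phi$ and take $p=p^\tau$. It remains to place the clause probes. Choose a true literal of $C_c$, and let $u,v$ be its gap, with $\nu_v=\nu_u+1$. If the literal is positive, then $v$ has been shifted by $+\varepsilon$. If it is negative, then $u$ has been shifted by $-\varepsilon$. Since the offsets lie in $(0,\varepsilon)$, in both cases $p_v-p_u>1$.

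Choose $p_{y_c}\in(p_u,p_v-1)$. As $u$ and $v$ are consecutive, no point of level $4$ lies in $[p_{y_c},p_{y_c}+1)$, which gives~\eqref{P1}. Since $10c+2<p_{y_c}<10c+7$, we also have~\eqref{P2}.
\end{proof}

\begin{lem}\label{sound}
If $S(\Phi)$ has a placement, then $\Phi$ is satisfiable.
\end{lem}

\begin{proof}
Let $p$ be a placement. First, $p$ respects the order of the points on each level. Indeed, if $x,x'\in X_h$ and $\nu_x<\nu_{x'}$, then the ruler probe $y\in Y_{h-1}$ at $\nu_x+\eta/2$ is adjacent to $x'$ but not to $x$. So $p_x<p_y\leq p_{x'}$ by~\eqref{P2}.

For a tree point $x$ whose site has column $z$, write $\varphi(x)=p_x-z$.

\begin{claim}
The function $\varphi$ strictly increases along every arc.
\end{claim}

\begin{proof}[Proof of Claim]
Let the arc lie in $\Delta(z,h)$, and let $y$ be its probe. If $h\in\{4,5\}$, then $z\equiv0$ or $9\pmod{10}$. Hence, for every $h$, the ruler point $w\in X_h$ at $z+\frac12$ has not been omitted. It is adjacent to $y$, so $p_y\leq p_w<p_y+1$.

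Let $x$ be the tree point at either end of the arc, and consider the inequality
\begin{equation}\label{test}
\varphi(x)\geq p_y-z.
\end{equation}
If the site of $x$ is $(z,h)$, then $p_x<p_w<p_y+1$, so~\eqref{test} holds exactly when $xy$ is an edge. If the site is $(z+1,h)$, then $p_x>p_w\geq p_y$, so~\eqref{test} holds exactly when $xy$ is a nonedge. If the site is $(z,h+1)$, then~\eqref{test} holds exactly when $xy$ is an edge, by~\eqref{P2}.

Thus the graph determines whether~\eqref{test} holds. The same three equivalences apply to $p^\tau$. By the choice of the offset of $y$, the inequality for $p^\tau$ fails at the tail of the arc and holds at the head. Therefore the same is true for $p$.
\end{proof}

Call a literal \emph{open} if its gap $u,v$, where $\nu_u<\nu_v$, satisfies $p_v-p_u>1$. Equivalently, $\varphi(u)<\varphi(v)$.

\begin{claim}
Every clause has an open literal.
\end{claim}

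\begin{proof}[Proof of Claim]
Consider $C_c$ and put $o=10c$. Let $w^-,w^+\in X_5$ be the ruler points at $o+1$ and $o+8$. Let $x^-,x^+\in X_4$ be the ruler points at $o+1$ and $o+9$. Let $y^-,y^+\in Y_4$ be the ruler probes at $o+1-\eta/2$ and $o+8+\eta/2$. The pairs $x^-y^-$, $w^-y^-$, $w^+y_c$, $x^+y^+$ are edges, while $w^-y_c$ and $w^+y^+$ are nonedges. Hence
\[
p_{x^-}-1<p_{y^-}\leq p_{w^-}<p_{y_c}\leq p_{w^+}<p_{y^+}\leq p_{x^+}.
\]
The interval $[p_{y_c},p_{y_c}+1)$ contains no point of level $4$, so $x^-$ lies to its left and $x^+$ to its right. Thus some consecutive points $u,v$ in the sequence from $x^-$ to $x^+$ lie on opposite sides of it, and $p_v-p_u>1$.

If $\nu_v-\nu_u\leq\frac12$, then the ruler probe of level $4$ at $\nu_u-\eta/2$ is adjacent to both $u$ and $v$, contrary to~\eqref{P1}. So $u,v$ is the gap of a literal of $C_c$.
\end{proof}

Suppose that a positive and a negative occurrence of $\xi_i$ are both open, with gaps $u,v$ and $u',v'$ respectively, each listed from left to right. Then $B_i$ has a directed path from $v$ to $u'$, and $A_i$ has one from $v'$ to $u$. This gives
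\[
\varphi(u)<\varphi(v)<\varphi(u')<\varphi(v')<\varphi(u),
\]
a contradiction. Hence some assignment makes all open literals true, and it satisfies $\Phi$.
\end{proof}

\section{Threshold numbers of the graphs $G_k(S)$}\label{sec-graphs}

Fix $k\geq3$. In this section, we turn a layered system $S$ into a graph $G_k(S)$ whose threshold number is $k$ exactly when $S$ has a placement. Lemma~\ref{upper} builds a representation from a placement. Lemma~\ref{frame}, the key to the converse, finds a part of the graph on which the bands are forced. Lemma~\ref{lower} reads off a placement there. Lemma~\ref{extreme} then lets us pass to disjoint unions and complements.

Put
\[
L=k+2,\qquad T=(k-2)L,\qquad M=T+7L,\qquad R=5M(kT+1),
\]
and for an integer $d$ define
\[
F(d)=\begin{cases}0&\text{if } d<0,\\ 1&\text{if } d=0,\\ \min\{k,\,2+\lfloor d/L\rfloor\}&\text{if } d>0.\end{cases}
\]
Thus $F$ climbs from $0$ to $k$ without skipping a value, and it first reaches $k$ at $d=T$.

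The vertex set of $G_k(S)$ has two parts $X$ and $Y$, and every vertex $v$ has an integer \emph{address} $\alpha(v)$. The part $X$ contains an \emph{anchor} $a_i$ of address $i$ for $0\leq i\leq R$. The part $Y$ contains an anchor $b_j$ of address $j$ for $-R\leq j<T$. For every $t\in\{0,M,2M,\dots,R\}$, we also take a copy $S_t$ of $S$. Its points of level $h$ belong to $X$ and have address $t+hL$. Its probes of level $h$ belong to $Y$ and have address $-t-hL$.

For $x\in X$ and $y\in Y$, write $d=\alpha(x)+\alpha(y)$. If neither vertex is an anchor and $d\in\{0,L\}$, then both lie in the same copy of $S$, because $M\geq8L$. In that case $d=0$ means that they have the same level, and $d=L$ means that $x$ is one level above $y$. We define adjacency by the following rules.
\begin{enumerate}[(a)]
\item If $d\notin\{0,L\}$, or if both vertices are anchors, then $xy$ is an edge exactly when $F(d)$ is odd.
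\item If $d\in\{0,L\}$ and neither vertex is an anchor, then $xy$ is an edge exactly when it is an edge in their copy of $S$.
\item If $d\in\{0,L\}$ and just one vertex is an anchor, then $xy$ is an edge exactly when $d=L$ and the anchor is $y$.
\end{enumerate}
Finally, $Y$ is independent, while $X$ is a clique for odd $k$ and independent for even $k$. So $G_k(S)$ is split for odd $k$ and bipartite for even $k$. It can be constructed from $S$ in polynomial time.

\begin{lem}\label{upper}
If $S$ has a placement, then $G_k(S)$ is a $k$-threshold graph. If in addition $k$ is even, then so is every disjoint union of copies of $G_k(S)$.
\end{lem}

\begin{proof}
Translate the placement $p$ so that its values lie in $[2,W/4]$ for some $W\geq8$. Use it on every copy of $S$, and put $p_v=0$ for every anchor $v$. Define
\[
r_x=W\alpha(x)+p_x\quad(x\in X),\qquad r_y=W\alpha(y)-p_y\quad(y\in Y),
\]
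and take the thresholds
\[
\theta_1=0,\qquad\theta_2=1,\qquad\theta_3=WL,\qquad\theta_i=W\left((i-2)L-\tfrac12\right)\quad(4\leq i\leq k).
\]
Then $r_x+r_y=Wd+p_x-p_y$, where $|p_x-p_y|\leq W/4$. If $d\notin\{0,L\}$, the band of $xy$ is therefore $F(d)$. If $d=0$, the band is at most $2$, and it equals $1$ exactly when $p_y\leq p_x<p_y+1$. If $d=L$, the band is $2$ or $3$, and it equals $3$ exactly when $p_y\leq p_x$. This agrees with rules (a), (b) and (c).

Now add a large number $\Lambda$ to the ranks in $X$ and subtract it from the ranks in $Y$. The sums between the parts do not change. The pairs in $X$ get band $k$ and the pairs in $Y$ get band $0$, as required. For a disjoint union, use $q\Lambda$ in place of $\Lambda$ on the $q$th copy. Every pair from different copies then has band $0$ or $k$, and it is a nonedge when $k$ is even.
\end{proof}

An arbitrary representation need not rank the anchors in their intended order. However, the intended order uses almost all the alternations that $k$ thresholds allow, so only a few departures from it are possible.

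\begin{lem}\label{frame}
We have $\Theta(G_k(S))\geq k$. If equality holds, then there are a representation with $k$ thresholds and a multiple $t$ of $M$, with $2M\leq t\leq R-2M$, such that
\begin{equation}\label{table}
\beta(a_i,b_j)=F(i+j)\qquad\text{whenever } |i-t|\leq M \text{ and } |j+t|\leq M.
\end{equation}
\end{lem}

\begin{proof}
For $e\geq1$, let $\rho(e)$ be the number of integers $d$ such that $F(d)$ and $F(d+e)$ have different parities. If $j<-R$ or $j\geq T$, then $F(i+j)$ is constant for $0\leq i\leq R$. Hence $\rho(e)$ is the number of anchors $b_j$ adjacent to exactly one of $a_i$ and $a_{i+e}$, whenever $0\leq i<i+e\leq R$.

\begin{claim}
We have $\rho(1)=k$, and $\rho(e)\geq k+1$ for $e\geq2$.
\end{claim}

\begin{proof}[Proof of Claim]
For $e<L$, the integers counted are $-e$, $0$, and those with $qL-e\leq d<qL$ for some $1\leq q\leq k-2$. So $\rho(e)=2+(k-2)e$. For $e\geq L$, consider the $L$ integers $d$ with $L\leq d+e<2L$. For each of them $F(d+e)=3$ and $d<L$, so $F(d)$ is even unless $d=0$. Thus $\rho(e)\geq L-1=k+1$.
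\end{proof}

Take a representation with $k'\leq k$ thresholds. The anchors $a_0,\dots,a_R$ have different neighborhoods in $Y$, so their ranks are distinct. List them as $a_{i_0},\dots,a_{i_R}$ in increasing order of rank. Along this list, adjacency to any one of the $R+T$ anchors $b_j$ changes at most $k'$ times. Therefore
\[
kR\leq\sum_{q=1}^{R}\rho\left(|i_q-i_{q-1}|\right)\leq k'(R+T).
\]
Since $R>kT$, this forces $k'=k$. By the claim, it also shows that $|i_q-i_{q-1}|\geq2$ for at most $kT$ values of $q$.

Cut the list at these places. One of the resulting pieces has at least $(R+1)/(kT+1)>5M$ members. In this piece the index changes by $\pm1$ at each step and never repeats. So the indices form an interval $I$, on which the rank of $a_i$ is a monotone function of $i$. Choose a multiple $t$ of $M$ with $[t-2M,t+2M]\cap\mathbb Z\subseteq I$.

If $|j+t|\leq M$, then $F(i+j)$ climbs from $0$ to $k$ as $i$ runs through $I$. Hence $\beta(a_i,b_j)$, which is monotone on $I$ and takes values in $\{0,\dots,k\}$, changes parity $k$ times. If the ranks increase with $i$, this forces $\beta(a_i,b_j)=F(i+j)$, and we are done.

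If the ranks decrease, it forces $\beta(a_i,b_j)=k-F(i+j)$. Comparing parities shows that $k$ is even. Lower the thresholds slightly, without changing any band, so that no rank sum equals a threshold. Then negate all ranks and thresholds. Every band $\beta$ becomes $k-\beta$, so we obtain a representation of the same graph that satisfies~\eqref{table}.
\end{proof}

\begin{lem}\label{lower}
If $G_k(S)$ is a $k$-threshold graph, then $S$ has a placement.
\end{lem}

\begin{proof}
Take the representation and the number $t$ given by Lemma~\ref{frame}. We show that the anchors determine the approximate ranks in $S_t$.

\begin{claim}
A point $x$ of $S_t$ with address $i$ satisfies $r_{a_{i-2}}<r_x<r_{a_{i+1}}$. A probe $y$ of $S_t$ with address $j$ satisfies $r_{b_{j-2}}<r_y<r_{b_{j+1}}$.
\end{claim}

\begin{proof}[Proof of Claim]
We prove the statement for $x$. We will use anchors in $X$ with address within $L+2$ of $i$, and anchors in $Y$ with address within $T+L$ of $-i$. Since $|i-t|\leq6L$, all of these are covered by~\eqref{table}. We will use the adjacency between $x$ and an anchor only when their address sum is not $0$ or $L$, so that rule (a) applies. Both~\eqref{table} and rule (a) are symmetric in the two parts, and so the same proof works for $y$.

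First take $j=T-1-i$. The band $\beta(x,b_j)$ has the parity of $F(T-1)=k-1$, so it is smaller than $\beta(a_{i+1},b_j)=k$. Thus $r_x<r_{a_{i+1}}$.

Next take $j=L+1-i$. The band $\beta(x,b_j)$ has the parity of $F(L+1)=3$, so it is larger than $\beta(a_{i-L-2},b_j)=F(-1)=0$. Thus $r_x>r_{a_{i-L-2}}$.

Suppose that $r_x\leq r_{a_{i-2}}$. Then $r_{a_{s-1}}<r_x\leq r_{a_s}$ for some $s$ with $i-L-1\leq s\leq i-2$. Take $j=T-1-s$. Since $F(T-2)=F(T-1)=k-1$, both $a_{s-1}b_j$ and $a_sb_j$ have band $k-1$, and hence so does $xb_j$. But $i+j\geq T+1>L$, so by rule (a) this band has the parity of $k$, a contradiction.
\end{proof}

For a point $x$ and a probe $y$ of $S_t$ with address sum $d$, the claim and~\eqref{table} give
\[
F(d-4)\leq\beta(x,y)\leq F(d+2).
\]
Recall that $L\geq5$. If $d=0$, then the band is at most $2$, so $xy$ is an edge exactly when $\theta_1\leq r_x+r_y<\theta_2$. If $d=L$, then the band is $2$ or $3$, so $xy$ is an edge exactly when $r_x+r_y\geq\theta_3$.

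After translating and scaling the ranks and thresholds, we may assume that $\theta_1=0$ and $\theta_2=1$. Put $p_x=r_x-h\theta_3$ for each point $x$ of level $h$ in $S_t$, and $p_y=-r_y-h\theta_3$ for each probe $y$ of level $h$. Then $p_x-p_y$ equals $r_x+r_y$ when $d=0$, and it equals $r_x+r_y-\theta_3$ when $d=L$. By rule (b), $p$ satisfies~\eqref{P1} and~\eqref{P2}.
\end{proof}

The last lemma rests on the observation that an unbounded band can supply edges to only one component. Kittipassorn and Sumalroj~\cite{KS} used this observation for $nK_3$, $nK_4$ and their complements.

\begin{lem}\label{extreme}
Let $G$ be a graph and let $\ell\geq1$.
\begin{enumerate}[(i)]
\item If $\Theta(3G)\leq2\ell+1$, then $\Theta(G)\leq2\ell$.
\item If $\Theta((3G)^c)\leq2\ell+2$, then $\Theta(G)\leq2\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Take a representation of $3G$ with $2\ell+1$ thresholds. A pair of band $2\ell+1$ contains a vertex of rank at least $\theta_{2\ell+1}/2$. Any two such vertices are adjacent, so they all lie in one copy of $G$. On another copy, the last threshold can be deleted.

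$(ii)$ Take a representation of $(3G)^c$ with $2\ell+2$ thresholds. The edges of $3G$ are the pairs of even band. As above, the vertices of rank at least $\theta_{2\ell+2}/2$ lie in one copy of $G$, and so do the vertices of rank less than $\theta_1/2$. Hence some copy contains no pair of band $0$ or $2\ell+2$. Deleting the first and last thresholds lowers every band in this copy by $1$, which gives a representation of $G$.
\end{proof}

We can now deduce the main results.

\begin{proof}[Proof of Theorem~\ref{main}]
The problem is in NP. A certificate lists the band of every pair, with the correct parity. The existence of ranks and thresholds with these bands is a homogeneous system of weak and strict linear inequalities. By scaling, each strict inequality may be required to hold with a margin of $1$. The system can then be tested in polynomial time by linear programming (see~\cite{Sch}).

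Given a formula $\Phi$ as in Section~\ref{sec-layered}, write $G_k=G_k(S(\Phi))$. By Lemmas~\ref{complete}, \ref{sound}, \ref{upper} and~\ref{lower},
\begin{equation}\label{equiv}
\Theta(G_k)\leq k\iff\Phi\text{ is satisfiable}.
\end{equation}
This proves $(i)$, and it proves $(ii)$ for even $k$.

For odd $k\geq5$, consider the bipartite graph $3G_{k-1}$. If $\Phi$ is satisfiable, then $\Theta(3G_{k-1})\leq k-1$ by Lemmas~\ref{complete} and~\ref{upper}. Conversely, if $\Theta(3G_{k-1})\leq k$, then $\Theta(G_{k-1})\leq k-1$ by Lemma~\ref{extreme}$(i)$, and $\Phi$ is satisfiable by~\eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Write $G=G_4(S(\Phi))$, and let $H$ be the disjoint union of $3G$ and $3K_3$. We use $3G$ for $(i)$ and $H$ for $(ii)$.

\medskip\noindent
\textbf{Case 1.} $\Phi$ is satisfiable.

By Lemmas~\ref{complete}, \ref{upper} and~\ref{frame}, we have $\Theta(G)=\Theta(3G)=4$. Take the representation of $3G$ from the proof of Lemma~\ref{upper}, with $\Lambda$ large, and add a threshold $\theta_5$ much larger than $\Lambda$. Give the three triangles the constant ranks $0$, $\theta_3/2$ and $\theta_5/2$. Their edges have bands $1$, $3$ and $5$, and every other new pair has band $0$, $2$ or $4$. Thus $\Theta(H)\leq5$. Since $\Theta(3K_3)=5$ by~\cite{KS}, we get $\Theta(H)=5$.

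Proposition~\ref{complement} now gives $\Theta(H^c)\leq5$. If $\Theta(H^c)\leq4$, then $\Theta(G)\leq2$ by Lemma~\ref{extreme}$(ii)$, which is false. So $\Theta(H^c)=5$.

\medskip\noindent
\textbf{Case 2.} $\Phi$ is unsatisfiable.

Here $\Theta(G)>4$ by~\eqref{equiv}. Lemma~\ref{extreme} gives $\Theta(H)\geq\Theta(3G)\geq6$ and $\Theta(H^c)\geq7$. By Proposition~\ref{complement}, it remains to represent $H$ with six thresholds.

Take $p=p^\tau$ for any assignment $\tau$, and put $p_{y_c}=10c+4$ for every $c$. This satisfies all conditions for a placement of $S(\Phi)$, except possibly~\eqref{P1} at the clause probes. Define ranks and thresholds $\theta_1,\dots,\theta_4$ from $p$ as in the proof of Lemma~\ref{upper}, before the shift by $\Lambda$. Every pair between $X$ and $Y$ that contains no clause probe is represented correctly. The neighbors of a clause probe in $G$ are exactly the vertices of $X$ with which it has band $3$.

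Add a large number $D$ to the rank of every clause probe, and introduce $\theta_5=\theta_3+D$ and $\theta_6=\theta_4+D$. A clause probe now has band $5$ with its neighbors, and band $4$ or $6$ with the other vertices of $X$. The remaining bands between $X$ and $Y$ are unchanged. So all pairs between $X$ and $Y$ are represented correctly.

Give the three triangles the constant ranks $0$, $\theta_3/2$ and $\theta_5/2$. Their edges have bands $1$, $3$ and $5$, and the pairs between different triangles have band $2$ or $4$. Finally, in the $q$th copy of $G$, add $q\Lambda$ to the ranks in $X$ and subtract $q\Lambda$ from the ranks in $Y$, where $\Lambda$ is much larger than $D$. Every pair not yet considered then has band $0$ or $6$. Hence $\Theta(3G)=\Theta(H)=6$ and $\Theta(H^c)=7$.
\end{proof}

\section{Concluding Remarks}\label{sec-conclusion}

Theorems~\ref{two} and~\ref{main}, together with the classical case $k=1$, determine the complexity of recognizing $k$-threshold graphs for every $k$. They leave room for exact results on special classes. In particular, they do not settle the problem of Jamison and Sprague~\cite{JS} on the threshold numbers of complete multipartite graphs. For bipartite graphs, a single value of $k$ remains.

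\begin{prob}
Can bipartite $3$-threshold graphs be recognized in polynomial time?
\end{prob}

As the proof of Theorem~\ref{gap} shows, two extra thresholds are enough to represent our graphs for $k=4$ even when the formula is unsatisfiable. A much larger gap would therefore need a different construction.

\begin{prob}
Is it NP-hard to approximate $\Theta(G)$ within every constant factor?
\end{prob}

\end{document}
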